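\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}
{\par\addvspace{0.3cm}\noindent{\rm Proof. }}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.25cm}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\kappa}{\varkappa}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\iv}{^{-1}}
\newcommand{\iy}{\infty}
\newcommand{\ovl}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Hp}{H^p(\T)}
\newcommand{\Hq}{H^q(\T)}
\newcommand{\Ho}{H^1(\T)}
\newcommand{\Lp}{L^p(\T)}
\newcommand{\Lq}{L^q(\T)}
\newcommand{\LJ}{L^p_J(\T)}
\newcommand{\Li}{L^\iy(\T)}

\begin{document}

\title{A short proof of the factorization theorem for a class of
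Toeplitz + Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basor and Ehrhardt proved that $M(\phi)=T(\phi)+H(\phi)$ is Fredholm on $\Hp$
exactly when $\phi$ has an asymmetric factorization, whose index then
determines the defect numbers. We give a short proof of this theorem. Both
factors are read off from a single cokernel element, and one symmetry argument
yields their properties together with the formula for the inverse.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Fix $1<p<\iy$, let $1/p+1/q=1$, and let $\phi$ be an essentially bounded
function on the unit circle $\T$. Our subject is the Toeplitz + Hankel operator
\begin{equation}
M(\phi)=T(\phi)+H(\phi)
\end{equation}
on the Hardy space $\Hp$, where
\begin{equation}
T(\phi)f=P(\phi f),\qquad H(\phi)f=P(\phi\,Jf),\qquad (Jf)(t)=t\iv f(t\iv),
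\end{equation}
and $P$ is the Riesz projection of $\Lp$ onto $\Hp$. We write $\ovl{\Hp}$ for
the space of complex conjugates of functions in $\Hp$, and $G\Li$ for the set
of all $\phi\in\Li$ with $\phi\iv\in\Li$.

The model for the theory is Simonenko's theorem \cite{Si} (see also
\cite{BS}). For $\phi\in G\Li$, it says that $T(\phi)$ is Fredholm precisely
when $\phi=\phi_-t^\kappa\phi_+$ with $\kappa\in\Z$,
$$
\phi_-\in\ovl{\Hp},\quad \phi_-\iv\in\ovl{\Hq},\quad
\phi_+\in\Hq,\quad \phi_+\iv\in\Hp,
$$
and with $f\mapsto\phi_+\iv P(\phi_-\iv f)$ bounded in the norm of $\Lp$.

Basor and Ehrhardt \cite[Theorems 5.3 and 6.4]{BE1} found the counterpart for
$M(\phi)$. In their \emph{asymmetric factorization}
$\phi=\phi_-t^\kappa\phi_0$ the right factor is even, and the conditions on the
factors carry weights at $t=\pm1$. The operator $M(\phi)$ is Fredholm if and
only if such a factorization exists, and it is invertible if and only if
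moreover $\kappa=0$. This theorem is the starting point of the $A_p$-criterion
in \cite{BE2}. A version for Wiener-Hopf plus Hankel operators is given in
\cite{BC}, and a theory for general operators $T(a)+H(b)$, based on the
factorization of $2\times2$ matrix functions, in \cite{E}. See \cite{DS2} for a
survey.

The proof in \cite{BE1} has four main parts. A Schur complement identity
relates $M(\phi)$ to an operator with the symbol $\phi\iv(-t\iv)$. Two
equations are then solved, one for $\phi_-$ and one for $\phi_-\iv$, and the
solutions are matched by a Liouville argument. A term-by-term computation shows
that a certain operator $B$ is a formal right inverse. Finally, an analogue of
Coburn's lemma and the compactness of Hankel operators with continuous symbols
lead from invertibility to Fredholmness. (Didenko and Silbermann \cite{DS1}
later gave a short proof of the Coburn-type statement by way of block Toeplitz
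operators.)

Our aim is to prove the same theorem (Theorems \ref{t.inv} and \ref{t.fred}
below) without these four steps. If $M(\phi)$ has index zero, then $M(t\phi)$
has a nonzero cokernel element, and this element already defines both factors.
At that point only half of the conditions on the factors are known. The main
observation, Lemma \ref{l.key}, is that this half forces every solution of the
equation to be given by $B$. The right-hand side $0$ then gives injectivity,
the right-hand side $1$ gives the missing condition on $\phi_-$, and general
right-hand sides give the boundedness of $B$. The same lemma proves the
converse.

Several ingredients come from \cite{BE1}: the operators $\Phi(\phi)$ and $B$,
the reduction to index zero, the use of the right-hand side $1$, and the device
of showing that a function vanishes because it is both odd and analytic. In
particular, Lemma \ref{l.key} is an inhomogeneous form of
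\cite[Lemma 4.1(c)]{BE1} under weaker hypotheses. Finding a factor in the
kernel or cokernel of a shifted operator, and the triangularity argument in
Lemma \ref{l.poly}, are familiar from the theory of Toeplitz operators. No
result of \cite{BE1} is assumed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Elementary properties of $M(\phi)$}

Denote the Fourier coefficients of $f$ by $\hat f(n)$, and put
$\wt f(t)=f(t\iv)$. A function is \emph{even} if $\wt f=f$ and \emph{odd} if
$\wt f=-f$. The formula $Jf=t\iv\wt f$ will be used for arbitrary measurable
functions, so that $J(af)=a\,Jf$ whenever $a$ is even. With $Q=I-P$ we have
$Jt^n=t^{-n-1}$, $J^2=I$ and $JP=QJ$. The image of $Q$ on $\Lp$ is
$t\iv\ovl{\Hp}$.

Besides the boundedness of $P$ and basic functional analysis, we need three
textbook facts (see \cite{Du} for the first two and \cite{GK} for the third).
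\begin{itemize}
\item[(F1)]
If $h\in\ovl{\Hp}$ and $g\in\ovl{\Hq}$, then $hg\in\ovl{\Ho}$ and
$\widehat{hg}(0)=\hat h(0)\hat g(0)$.
\item[(F2)]
A nonzero element of $\ovl{\Hq}$ is nonzero almost everywhere.
\item[(F3)]
Let $A$ and $C$ be bounded operators between Banach spaces, with $A$ Fredholm.
Then $AC$ is Fredholm if and only if $C$ is, and in that case
$\ind AC=\ind A+\ind C$. Here $\ind A=\dim\ker A-\dim\ker A^*$.
\end{itemize}

Following \cite{BE1}, put $\LJ=\{u\in\Lp:Ju=u\}$ and
\begin{equation}
\Phi(\phi):\LJ\to\Hp,\qquad u\mapsto P(\phi u).
\end{equation}
Part (a) of the next proposition allows us to replace $M(\phi)$ by
$\Phi(\phi)$ in all questions about invertibility, Fredholmness and defect
numbers.

\begin{proposition}\label{p.shift}
Let $\phi\in\Li$.
\begin{itemize}
\item[(a)]
$I+J$ is an isomorphism of $\Hp$ onto $\LJ$, and
$M(\phi)=\Phi(\phi)(I+J)|_{\Hp}$.
\item[(b)]
$\Phi(t^{-n}\phi)=T(t^{-n})\Phi(\phi)$ for $n\ge0$.
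\item[(c)]
For $n\in\Z$, the operator $\Phi(t^n\phi)$ is Fredholm if and only if
$\Phi(\phi)$ is, and then $\ind\Phi(t^n\phi)=\ind\Phi(\phi)-n$.
\end{itemize}
\end{proposition}
\begin{proof}
(a):\ The inverse is $P$, because $P(I+J)f=f$ for $f\in\Hp$ and
$(I+J)Pu=Pu+QJu=u$ for $u\in\LJ$. The formula is the definition of $M(\phi)$.

(b):\ For $n\ge0$ we have $P(t^{-n}Q(\phi u))=0$.

(c):\ For $n\ge0$ the backward shift $T(t^{-n})$ is onto and has an
$n$-dimensional kernel. Apply (F3) to (b), once for $\phi$ and once for
$t^n\phi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Partial factorization and the formal inverse}

Let $\phi\in G\Li$. In the terminology of \cite{BE1}, a representation
\begin{equation}\label{f.fact}
\phi=\phi_-t^\kappa\phi_0,\qquad \kappa\in\Z,
\end{equation}
is a \emph{weak asymmetric factorization in $\Lp$} with index $\kappa$ if
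\begin{itemize}
\item[(i)]
$(1+t\iv)\phi_-\in\ovl{\Hp}$ and $(1-t\iv)\phi_-\iv\in\ovl{\Hq}$,
\item[(ii)]
$\phi_0$ is even, $|1-t|\phi_0\in\Lq$ and $|1+t|\phi_0\iv\in\Lp$.
\end{itemize}
Since $\phi$ and $\phi\iv$ are bounded, the integrability requirements in (ii)
follow from (i).

We will start from less. Call $\phi=\phi_-\phi_0$, with measurable factors, a
\emph{partial factorization} if
\begin{equation}\label{f.g}
\phi_0\ \text{ is even}\qquad\text{and}\qquad
g:=(1-t\iv)\phi_-\iv\in\ovl{\Hq}.
\end{equation}
Thus a weak asymmetric factorization with index zero is the same as a partial
factorization for which
\begin{equation}\label{f.h}
h:=(1+t\iv)\phi_-\in\ovl{\Hp}.
\end{equation}

With $\cR$ the space of trigonometric polynomials, put
$$
X_1=(1-t\iv)\cR,\qquad
X_2=\{(1+t\iv)\phi_0\iv r\;:\;r\in\cR,\ \wt r=r\}.
$$
The space $X_1$ is dense in $\Lp$. Indeed, a function in $\Lq$ that annihilates
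$X_1$ has all its Fourier coefficients equal, and so it is zero. For $f\in X_1$
we have $\phi_-\iv f\in g\cR\subseteq\Lq$. Hence
\begin{equation}\label{f.B}
Bf=\phi_0\iv\,(I+J)P(\phi_-\iv f),\qquad f\in X_1,
\end{equation}
is a well-defined measurable function for every partial factorization.

\begin{lemma}\label{l.key}
Let $\phi=\phi_-\phi_0$ be a partial factorization. If $u\in\LJ$ and
$f\in X_1$ satisfy $\Phi(\phi)u=Pf$, then $u=Bf$. In particular, $\Phi(\phi)$
is injective.
\end{lemma}
\begin{proof}
Put $w=\phi_-\iv f\in\Lq$ and
$$
d=\phi_0(u-Bf)=\phi_0u-(I+J)Pw.
$$
Since $\phi_0$ is even, $Jd=d$. Therefore $(t-1)d=\wt d-d$ is odd. On the other
hand, $\phi_0u=\phi_-\iv(\phi u-f)+w$, which gives
$$
(t-1)d=g\cdot t(\phi u-f)+(t-1)(Qw-JPw).
$$
Here $\phi u-f\in t\iv\ovl{\Hp}$ by hypothesis, and
$Qw-JPw=Q(w-Jw)\in t\iv\ovl{\Hq}$. By (F1), $(t-1)d\in\ovl{\Ho}$. All Fourier
coefficients of an odd function in $\ovl{\Ho}$ vanish, so $d=0$ and $u=Bf$.
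The choice $f=0$ gives injectivity.
\end{proof}

Condition (\ref{f.h}) guarantees that solutions exist.

\begin{lemma}\label{l.poly}
Let $\phi=\phi_-\phi_0$ be a weak asymmetric factorization. Then
$X_2\subseteq\LJ$, the operator $B$ maps $X_1$ into $X_2$, and
$\Phi(\phi)Bf=Pf$ for all $f\in X_1$.
\end{lemma}
\begin{proof}
The space $X_2$ is spanned by the functions
$u_n=(1+t\iv)\phi_0\iv(t+t\iv)^n$, $n\ge0$. They lie in $\LJ$ by (ii) and
because $J(1+t\iv)=1+t\iv$. From $hg=1-t^{-2}$ and (F1) we get
$\hat h(0)\ne0$. Consequently
\begin{equation}\label{f.tri}
\Phi(\phi)u_n=P\big((t+t\iv)^nh\big)
\end{equation}
is a polynomial of exact degree $n$, and $\Phi(\phi)X_2$ is the space of all
polynomials in $t$. Given $f\in X_1$, there is thus a $u\in X_2$ with
$\Phi(\phi)u=Pf$. By Lemma \ref{l.key}, $u=Bf$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Invertibility and factorization with index zero}

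We first show how a partial factorization arises from a cokernel element.

\begin{lemma}\label{l.coker}
Let $\phi\in G\Li$. If the image of $\Phi(t\phi)$ is not dense in $\Hp$, then
$\phi$ has a partial factorization.
\end{lemma}
\begin{proof}
Choose a nonzero bounded functional $\ell$ on $\Hp$ that vanishes on this
image, and write $\ell(Pf)=\widehat{gf}(0)$ for $f\in\Lp$, where
$0\ne g\in\Lq$. Taking $f=t^{-n}$, $n\ge1$, shows that $g\in\ovl{\Hq}$. Put
$v=g\phi$. Taking $f=t\phi u$ with $u=t^n+t^{-n-1}\in\LJ$ shows that
$$
\hat v(-n-1)+\hat v(n)=0,\qquad n\in\Z,
$$
that is, $Jv=-v$. The function $1-t\iv$ has the same symmetry, so
$\phi_0=v/(1-t\iv)$ is even. By (F2) we may define $\phi_-=(1-t\iv)/g$. Then
$\phi=\phi_-\phi_0$, and (\ref{f.g}) holds.
\end{proof}

As in \cite{BE1}, a representation (\ref{f.fact}) is an \emph{asymmetric
factorization in $\Lp$} if it satisfies (i), (ii) and
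\begin{itemize}
\item[(iii)]
the operator $B:X_1\to X_2$ given by (\ref{f.B}) has a bounded extension
$\wt B:\Lp\to\LJ$.
\end{itemize}

\begin{theorem}\label{t.inv}
For $\phi\in G\Li$ the following statements are equivalent.
\begin{itemize}
\item[(a)] $M(\phi)$ is invertible on $\Hp$.
\item[(b)] $M(\phi)$ is Fredholm on $\Hp$ with index zero.
\item[(c)] $\phi$ has an asymmetric factorization in $\Lp$ with index
$\kappa=0$.
\end{itemize}
\end{theorem}
\begin{proof}
The implication (a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c):\ By Proposition \ref{p.shift}, $\Phi(t\phi)$ is Fredholm
with index $-1$, so its image is not dense. Lemma \ref{l.coker} provides a
partial factorization $\phi=\phi_-\phi_0$. By Lemma \ref{l.key} the operator
$\Phi(\phi)$ is injective, and having index zero it is invertible. The same
lemma now says that
\begin{equation}\label{f.inv}
Bf=\Phi(\phi)\iv Pf,\qquad f\in X_1.
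\end{equation}
Take $f=1-t\iv$. Then $Pf=1$ and $P(\phi_-\iv f)=Pg=\hat g(0)$, so
(\ref{f.inv}) reads
$$
u:=\Phi(\phi)\iv1=\hat g(0)\,(1+t\iv)\phi_0\iv .
$$
As $u\ne0$, we have $\hat g(0)\ne0$. As $P(\phi u)=1$, the function
$\phi u=\hat g(0)(1+t\iv)\phi_-$ belongs to $\ovl{\Hp}$. This proves
(\ref{f.h}), and with it (i) and (ii). Finally, $B$ maps $X_1$ into $X_2$ by
Lemma \ref{l.poly}, and (\ref{f.inv}) shows that $\Phi(\phi)\iv P$ is the
extension required in (iii).

(c)$\Rightarrow$(a):\ By Lemma \ref{l.key}, $\Phi(\phi)$ is injective. Lemma
\ref{l.poly} and the density of $X_1$ give $\Phi(\phi)\wt B=P$ on $\Lp$, so
$\Phi(\phi)$ is also onto.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Fredholmness and the defect numbers}

The general case follows by shifting the symbol.

\begin{theorem}\label{t.fred}
For $\phi\in G\Li$, Fredholmness of $M(\phi)$ on $\Hp$ is equivalent to the
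existence of an asymmetric factorization of $\phi$ in $\Lp$. If $\kappa$ is the
index of this factorization, then
\begin{equation}\label{f.def}
\dim\ker M(\phi)=\max\{0,-\kappa\},\qquad
\dim\ker M(\phi)^*=\max\{0,\kappa\}.
\end{equation}
\end{theorem}
\begin{proof}
Fix $\kappa\in\Z$ and put $\psi=t^{-\kappa}\phi$. Conditions (i)--(iii) involve
only $\phi_-$ and $\phi_0$. Hence $\phi$ has an asymmetric factorization with
index $\kappa$ if and only if $\psi$ has one with index zero. By Theorem
\ref{t.inv} and Proposition \ref{p.shift}(c), this happens if and only if
$\Phi(\phi)$ is Fredholm with index $-\kappa$, and in that case $\Phi(\psi)$ is
invertible.

Now use Proposition \ref{p.shift}(b). If $\kappa\le0$, then
$\Phi(\phi)=T(t^{\kappa})\Phi(\psi)$ is onto. If $\kappa\ge0$, then
$T(t^{-\kappa})\Phi(\phi)=\Phi(\psi)$, so $\Phi(\phi)$ is injective. Since the
Fredholm index is $-\kappa$, we obtain (\ref{f.def}).
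\end{proof}

This completes the proof of the theorem of Basor and Ehrhardt. Two results that
serve as tools in their argument, namely \cite[Proposition 3.1]{BE1} and the
case $\phi\in G\Li$ of \cite[Proposition 6.1]{BE1}, now come out as
by-products.

\begin{corollary}
Let $\phi\in G\Li$.
\begin{itemize}
\item[(a)] $M(\phi)$ is injective or has dense image.
\item[(b)] In a weak asymmetric factorization of $\phi$ in $\Lp$, the index is
unique and the factors are unique up to constant multiples.
\end{itemize}
\end{corollary}
\begin{proof}
(a):\ If the image of $\Phi(\phi)$ is not dense, then
$\Phi(t\iv\phi)=T(t\iv)\Phi(\phi)$ is injective by Lemmas \ref{l.coker} and
\ref{l.key}. Hence so is $\Phi(\phi)$.

(b):\ Take two factorizations, with indices $\kappa_1\le\kappa_2$ and even
factors $\phi_0^{(1)}$, $\phi_0^{(2)}$. Put $\psi_j=t^{-\kappa_j}\phi$ and
$e_j=(1+t\iv)/\phi_0^{(j)}$. The operator $\Phi(\psi_j)$ is injective, and by
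(\ref{f.tri}) it maps $e_j$ to a nonzero constant. If $\kappa_1<\kappa_2$, then
$\Phi(\psi_2)e_1=T(t^{\kappa_1-\kappa_2})\Phi(\psi_1)e_1=0$, which is
impossible. So $\psi_1=\psi_2$, and $e_1$ and $e_2$ are proportional by
injectivity.
\end{proof}

The hypothesis $\phi\in G\Li$ excludes no Fredholm operator $M(\phi)$. For
completeness we recall the standard argument (cf.\
\cite[Proposition 2.2]{BE1}). Let $\phi\in\Li$, and suppose that
$RM(\phi)=I-K$ with $R$ bounded and $K$ compact. For every $f\in\Lp$, both
$Q(t^nf)$ and $P(t^{-n}f)$ tend to zero in norm as $n\to\iy$, as one sees by
approximating $f$ by trigonometric polynomials. The functions $f_n=P(t^nf)$
therefore satisfy
$$
\|f_n-t^nf\|_p\to0,\qquad \|M(\phi)f_n-t^n\phi f\|_p\to0 .
$$
They tend weakly to zero, so $\|Kf_n\|_p\to0$. Passing to the limit in
$f_n=RM(\phi)f_n+Kf_n$ gives $\|f\|_p\le\|R\|\,\|\phi f\|_p$ for all $f\in\Lp$,
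and thus $\phi\in G\Li$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
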